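\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\CIb}{C^\infty_{\rm b}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\epsilon=\varepsilon

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Boundary spectral estimates by commutators]
{Boundary spectral estimates for Gevrey operators by commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of H.~Xiong: a semiclassical Gevrey-$s$
operator has no spectrum within a distance of order $h^{1-\frac1s}$ from a
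nontrapping boundary point of the range of its principal symbol, and its
resolvent there is bounded by $\OO(1)\exp(\OO(1)h^{-\frac1s})$. We conjugate
the operator by the exponential of a quantized trigonometric polynomial and
apply Taylor's formula. The proof uses only the basic $C^\infty$ Weyl calculus,
is the same for all $s\geq1$, and gives a somewhat sharper resolvent bound.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sec:intro}

This note concerns the gap that can separate the spectrum of a non-self-adjoint
semiclassical operator from the boundary of the set of values of its symbol.
A simple example, taken from \cite{DeSjZw}, is $(hD_x)^2+ihD_x+x^2$. Its symbol
fills the region $\Re z\geq(\Im z)^2$, but its eigenvalues $\frac14+(2k+1)h$,
$k\in\NN$, keep away from the bounding parabola as $h\to0^+$. In general, the
width of the gap that one can guarantee depends on the regularity of the symbol.

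Let $\CIb=\CIb(\RR^{2n})$ be the space of smooth functions whose derivatives of
all orders $\geq0$ are bounded. The Weyl quantization of $a\in\CIb$ is
\begin{equation}
\label{Weyl}
a^wu(x)=\frac1{(2\pi h)^n}\iint e^{\frac ih(x-y)\cdot\xi}\,
a\Big(\frac{x+y}2,\xi\Big)u(y)\,dy\,d\xi,
\end{equation}
and $H_a=a'_\xi\cdot\partial_x-a'_x\cdot\partial_\xi$ is its Hamilton vector
field. For $p\in\CIb$, we write $\Sigma(p)$ for the closure of $p(\RR^{2n})$ and
$\Sigma_\infty(p)$ for the set of limits of $p$ along sequences tending to
infinity. We consider points $z_0\in\partial\Sigma(p)\setminus\Sigma_\infty(p)$
of principal type,
\begin{equation}
\label{principal}
dp\neq0\quad\text{on }p^{-1}(z_0).
\end{equation}
Each $\rho\in p^{-1}(z_0)$ then has an angle $\theta(\rho)$ for which
$e^{-i\theta(\rho)}dp(\rho)$ is real, and we impose the nontrapping condition
\begin{equation}
\label{nontrapping}
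\begin{gathered}
\text{for each $\rho\in p^{-1}(z_0)$, the complete trajectory of
$H_{\Re(e^{-i\theta(\rho)}p)}$}\\
\text{through $\rho$ has a point outside $p^{-1}(z_0)$.}
\end{gathered}
\end{equation}

Dencker, Sj\"ostrand, and Zworski \cite{DeSjZw} showed that an operator with
principal symbol $p$ then has a spectrum free disc around $z_0$. Its radius is
$Mh\log(1/h)$, with $M$ arbitrary, for smooth symbols, and is independent of $h$
for analytic symbols; see also \cite{Sj10}. Xiong \cite{Xiong} obtained the
radius $h^{1-\frac1s}/C$ for Gevrey-$s$ symbols, a scale which had appeared in
the work of Rouleux \cite{Rouleux} on resonances. Our purpose is to give an
elementary proof of Xiong's theorem.

\medskip
\noindent
Let $s\geq1$. A function $a=a(\rho;h)$ belongs to $\GG^s_{\rm b}(\RR^{2n})$ if
there is a constant $A\geq1$, independent of $h\in(0,1]$, such that
\begin{equation}
\label{Gevrey}
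\|\partial_\rho^\alpha a\|_{L^\infty}\leq A^{1+|\alpha|}\alpha!^s,
\qquad\alpha\in\NN^{2n}.
\end{equation}
A semiclassical Gevrey-$s$ operator with principal symbol $p$ is an operator
$P(h)=(p+hr)^w$ on $L^2(\RR^n)$, where $p,r\in\GG^s_{\rm b}(\RR^{2n})$ and $p$ is
independent of $h$. Its spectrum is denoted by $\sigma(P(h))$.

\begin{theo}
\label{main}
Let $P(h)$ be a semiclassical Gevrey-$s$ operator, $s\geq1$, with principal
symbol $p$. Assume \eqref{principal} and \eqref{nontrapping} at a point
$z_0\in\partial\Sigma(p)\setminus\Sigma_\infty(p)$. Then there are $h_0,C>0$ such
that, whenever $0<h<h_0$ and $|z-z_0|<C^{-1}h^{1-\frac1s}$, we have
$z\notin\sigma(P(h))$ and
\begin{equation}
\label{resolvent}
\|(P(h)-z)^{-1}\|_{L^2\to L^2}\leq\frac Ch\exp\Big(\frac Ch|z-z_0|\Big).
\end{equation}
In particular, $(P(h)-z)^{-1}=\OO(1)\exp(\OO(1)h^{-\frac1s})$ for these $z$.
\end{theo}

\begin{remark}
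For $s>1$, the absence of spectrum and the last estimate are
\cite[Theorem 1]{Xiong}. For $s=1$ we recover the fixed disc of \cite{DeSjZw}.
The bound \eqref{resolvent} is the one stated in \cite[Theorem 1.1]{Sj10} for
smooth symbols and $|z-z_0|=\OO(h\log(1/h))$.
\end{remark}

We first treat symbols which become dissipative after multiplication by a smooth
function.

\begin{theo}
\label{special}
Let $P(h)$ be a semiclassical Gevrey-$s$ operator, $s\geq1$, with principal
symbol $p$, and let $z_0\in\Sigma(p)\setminus\Sigma_\infty(p)$. Suppose that for
some $q\in\CIb$,
\begin{gather}
\label{sign}
\Re\big(q(p-z_0)\big)\geq0\quad\text{near }p^{-1}(z_0),\\
\label{nontrapping q}
\text{$p^{-1}(z_0)$ contains no complete trajectory of $H_{\Im(q(p-z_0))}$.}
\end{gather}
Then the conclusions of Theorem \ref{main} hold.
\end{theo}

\noindent
The case $q=1$ contains \cite[Theorem 2]{Xiong}. No Gevrey regularity is required
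of $q$.

\medskip
\noindent
The proof in \cite{Xiong} takes place in weighted spaces of holomorphic
functions, reached by an FBI transform. It rests on Gevrey almost holomorphic
extensions and on the contour deformations of \cite{HiLaSjZeI}, which differ for
$s\leq2$ and $s>2$. It also needs a Toeplitz identity, a Gevrey composition
theorem, a Gevrey version of the Malgrange preparation theorem, and Fredholm
theory. None of these is used here. Our only microlocal inputs are the three
textbook estimates \eqref{CV}--\eqref{Garding}.

We follow the scheme of \cite{DeSjZw} for smooth symbols: find a multiplier $q$
and an escape function $G$, conjugate by $e^{tG^w/h}$, and apply the sharp
G\aa rding inequality. The problem is to control the conjugation for $t$ as large
as $h^{1-\frac1s}/C$. Our observation is that $G$ only has to satisfy a strict
inequality on a compact set, so it can be taken to be a trigonometric polynomial.
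Commutators with $G^w$ are then exact finite differences of symbols, and Leibniz'
rule bounds them to all orders. The multiplier is applied after the conjugation,
which is why it need only be smooth, and we construct it with a difference
quotient in place of a preparation theorem.

Several of the devices have precedents. In analytic settings, complex
conjugations are controlled through iterated commutators by Engelmann, M\o ller,
and Rasmussen \cite{EnMoRa}, and by Arnaiz and Rivi\`ere \cite{ArRi} for
semiclassical operators. Hitrik, Lascar, Sj\"ostrand, and Zerzeri
\cite{HiLaSjZeII} write a Gevrey operator as a superposition of phase space
translations; we do this for the weight instead. Truncating an expansion after
about $h^{-\frac1s}$ terms is classical in Gevrey asymptotics, as is the
construction of escape functions by averaging along a flow.

\medskip
\noindent
Section \ref{sec:real} recalls the facts we need about the Weyl calculus and
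computes the conjugated operator. Section \ref{sec:escape} provides the escape
function and proves Theorem \ref{special}. Section \ref{sec:proof} constructs the
multiplier and deduces Theorem \ref{main}.

\section{Semiclassical Gevrey operators in the real domain}
\label{sec:real}

Norms and $\OO$-terms for operators refer to $L^2(\RR^n)$. We use the following
three facts, for which see \cite[Theorems 4.18, 4.23, and 4.32]{zw2012}. There
are constants $C_n$ and $d\in\NN$, depending only on $n$, such that
\begin{equation}
\label{CV}
\|a^w\|\leq C_n\max_{|\alpha|\leq d}\|\partial^\alpha a\|_{L^\infty},
\qquad a\in\CIb,\quad 0<h\leq1.
\end{equation}
Moreover, uniformly for $a,b$ in bounded subsets of $\CIb$ and for small $h$,
\begin{gather}
\label{product}
a^wb^w=(ab)^w+\OO(h),\\
\label{Garding}
\Re a\geq0\quad\Longrightarrow\quad\Re(a^wu,u)\geq-\OO(h)\|u\|^2 .
\end{gather}

Let $\ell(x,\xi)=\lambda\cdot x+\mu\cdot\xi$ be a real linear form, and identify
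$H_\ell$ with the vector $(\mu,-\lambda)$. By \eqref{Weyl}, $(e^{i\ell})^w$ is the
unitary operator $u\mapsto e^{i\lambda\cdot(x+h\mu/2)}u(x+h\mu)$. For $b\in\CIb$
we have the exact formulas
\begin{equation}
\label{translation}
(e^{i\ell})^w\,b^w=\big(e^{i\ell}\,b(\cdot+\tfrac h2H_\ell)\big)^w,\qquad
b^w\,(e^{i\ell})^w=\big(e^{i\ell}\,b(\cdot-\tfrac h2H_\ell)\big)^w .
\end{equation}
The first comes from the substitution $\xi\mapsto\xi-h\lambda/2$ in \eqref{Weyl},
and the second follows by taking adjoints.

Fix a \emph{trigonometric polynomial}, that is, a finite sum
$G=\sum_\ell c_\ell e^{i\ell}$ over real linear forms, independent of $h$. Then
$\|G^w\|\leq g:=\sum_\ell|c_\ell|$, and \eqref{translation} gives
\begin{equation}
\label{L}
[G^w,b^w]=h(Lb)^w,\qquad
Lb:=\sum_\ell c_\ell\,e^{i\ell}\int_{-1/2}^{1/2}
(H_\ell b)(\cdot+\tau hH_\ell)\,d\tau .
\end{equation}
Since $H_G=i\sum_\ell c_\ell e^{i\ell}H_\ell$ and $H_Gb=-H_bG$, we have,
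uniformly for $b$ in a bounded subset of $\CIb$,
\begin{equation}
\label{L leading}
Lb=iH_bG+\OO(h)\quad\text{in }\CIb .
\end{equation}
The Gevrey hypothesis is used only in the next lemma.

\begin{lemma}
\label{lem:commutators}
If $a\in\GG^s_{\rm b}(\RR^{2n})$, there is $C_0>0$ such that
\[
\|(L^ka)^w\|\leq C_0^k\,k^{sk},\qquad k\geq1,\quad0<h\leq1 .
\]
\end{lemma}

\begin{proof}
Let $R$ bound the absolute values of the coefficients of all the forms $\ell$ in
$G$, and put $B=2nRg$. Suppose that
$\|\partial^\alpha b\|_{L^\infty}\leq D\Lambda^{|\alpha|}$ for $|\alpha|\leq j+1$.
Leibniz' rule in \eqref{L} then gives, for $|\alpha|\leq j$,
\begin{equation}
\label{one step}
\|\partial^\alpha Lb\|_{L^\infty}
\leq BD\Lambda\sum_{\beta\leq\alpha}\binom\alpha\beta
R^{|\alpha-\beta|}\Lambda^{|\beta|}
=BD\Lambda\,(\Lambda+R)^{|\alpha|}.
\end{equation}
Fix $k\geq1$ and put $m=k+d$. By \eqref{Gevrey},
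$\|\partial^\alpha a\|_{L^\infty}\leq A(Am^s)^{|\alpha|}$ for $|\alpha|\leq m$.
Applying \eqref{one step} $k$ times, starting from $D=A$ and $\Lambda=Am^s$, we
get for $|\alpha|\leq d$,
\[
\|\partial^\alpha L^ka\|_{L^\infty}\leq AB^k(Am^s+kR)^{k+|\alpha|}
\leq AB^k(A+R)^m\,m^{sm}.
\]
As $m^m\leq((1+d)k)^{k+d}\leq C^kk^k$ with $C$ depending only on $d$, the lemma
follows from \eqref{CV}.
\end{proof}

\begin{prop}
\label{prop:conjugation}
Let $P=P(h)$ be a semiclassical Gevrey-$s$ operator with principal symbol $p$.
There is $\epsilon\in(0,1]$ such that, uniformly for $0<h<1$ and
$0\leq t\leq\epsilon h^{1-\frac1s}$,
\begin{equation}
\label{conjugation}
P_t:=e^{tG^w/h}\,P\,e^{-tG^w/h}=(p+itH_pG)^w+\OO(h+t^2).
\end{equation}
\end{prop}

\begin{proof}
Write $P=a^w$, $a=p+hr$. Since $G^w$ is bounded, $t\mapsto P_t$ is smooth in
operator norm, and by \eqref{L},
\[
\partial_t^kP_t=e^{tG^w/h}\,(L^ka)^w\,e^{-tG^w/h}.
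\]
Let $N=\lceil h^{-\frac1s}\rceil$, so that $2\leq N\leq2h^{-\frac1s}$ and
$t/h\leq N$. Taylor's formula, Lemma \ref{lem:commutators}, and $k!\geq(k/e)^k$
yield, with $C_1=e^{1+2g}C_0$,
\begin{align*}
\|P_t-P-t(La)^w\|
&\leq\sum_{k=2}^{N-1}\frac{t^k}{k!}\,C_0^kk^{sk}
+e^{2gN}\,\frac{t^N}{N!}\,C_0^NN^{sN}\\
&\leq\sum_{k=2}^N\big(C_1t\,k^{s-1}\big)^k .
\end{align*}
For $k\leq N$ we have $C_1tk^{s-1}\leq2^{s-1}C_1\epsilon$, which is at most
$\frac12$ if $\epsilon$ is small. The last sum is then bounded by
\[
C_1^2t^2\sum_{k\geq2}k^{2s-2}\,2^{2-k}=\OO(t^2).
\]
Finally, $P+t(La)^w=(p+itH_pG)^w+\OO(h)$ by \eqref{L leading} and \eqref{CV}.
\end{proof}

\section{Escape functions and proof of Theorem \ref{special}}
\label{sec:escape}

From now on we subtract $z_0$ from $p$ and $P(h)$, so that $z_0=0$, and we put
$K=p^{-1}(0)$. Because $0\notin\Sigma_\infty(p)$, the set $K$ is compact and $|p|$
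has a positive lower bound outside each neighborhood of $K$.

Let $q$ be as in Theorem \ref{special}. On $K$, the function $p$ vanishes and
$\Re(qp)$ has a local minimum by \eqref{sign}. Hence
\begin{equation}
\label{on K}
qH_p=H_{qp}=iH_{\Im(qp)}\quad\text{on }K.
\end{equation}
The following lemma is a variant of \cite[Lemma 4.2]{DeSjZw}.

\begin{lemma}
\label{lem:escape}
There is a real-valued trigonometric polynomial $G$ with $\Re(iqH_pG)>0$ on $K$.
\end{lemma}

\begin{proof}
Let $V=-H_{\Im(qp)}$. By \eqref{on K}, we need $VG>0$ on $K$. The field $V$ is
bounded, so its flow $\Phi_\tau$ is complete. Put $F=|p|^2$. By
\eqref{nontrapping q} and the compactness of $K$, there is $T>0$ such that
$\int_{-T}^TF\circ\Phi_\tau\,d\tau>0$ on $K$. Set
\[
G_0=\int_0^T(T-\tau)\,(F\circ\Phi_\tau-F\circ\Phi_{-\tau})\,d\tau .
\]
Integration by parts gives
\[
VG_0=\int_{-T}^TF\circ\Phi_\tau\,d\tau-2TF,
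\]
which is positive on $K$. Multiply $G_0$ by a real cutoff equal to $1$ near $K$,
and extend the result periodically from a large cube. The symmetric partial sums
of the Fourier series of this smooth function are real and converge in $C^1$.
We take for $G$ a sufficiently long one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{special}]
Choose $0\leq\chi\in C_{\rm c}^\infty$, equal to $1$ on $K$ and supported where
$\Re(qp)\geq0$, and replace $q$ by $\chi q+\overline p$. This does not change $q$
on $K$, so the conclusion of Lemma \ref{lem:escape} persists, and now
$\Re(qp)\geq|p|^2$ on all of $\RR^{2n}$.

The bounded function $\Re(iqH_pG)$ exceeds a constant $c>0$ in a neighborhood of
$K$, and $|p|^2$ has a positive lower bound outside that neighborhood. Thus, for
some $t_0\in(0,1]$, the symbol $p_t=p+itH_pG$ satisfies
\begin{equation}
\label{positive symbol}
\Re(qp_t)\geq|p|^2+t\Re(iqH_pG)\geq ct\quad\text{on }\RR^{2n},
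\qquad0\leq t\leq t_0 .
\end{equation}

Take $\epsilon\leq t_0$ as in Proposition \ref{prop:conjugation} and let
$0\leq t\leq\epsilon h^{1-\frac1s}$. Let $Q$ denote either $q^w(P_t-z)$ or
$(P_t-z)q^w$. In both cases, \eqref{conjugation} and \eqref{product} give
\[
Q=(qp_t)^w+\OO(h+t^2+|z|).
\]
The symbols $qp_t-ct$ form a bounded subset of $\CIb$. By \eqref{positive symbol}
and \eqref{Garding}, there is therefore $C_2>0$ such that, for small $h$,
\begin{equation}
\label{positive operator}
\Re(Qu,u)\geq\big(ct-C_2(h+t^2+|z|)\big)\|u\|^2,\qquad u\in L^2(\RR^n).
\end{equation}
Decrease $\epsilon$ so that $4C_2\epsilon\leq c$, and choose
\[
t=\frac{4C_2}c\,(h+|z|).
\]
With $\delta=c\epsilon/(8C_2)$, this choice obeys $t\leq\epsilon h^{1-\frac1s}$
as soon as $|z|\leq\delta h^{1-\frac1s}$ and $h\leq\delta^s$. Then
\eqref{positive operator} implies $\Re(Qu,u)\geq\frac12ct\|u\|^2$. By the
Lax--Milgram lemma, both operators $Q$ are invertible, with
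$\|Q^{-1}\|\leq2/(ct)$.

It follows that $P_t-z$ has a left inverse and a right inverse, and that
$\|(P_t-z)^{-1}\|\leq2\|q^w\|/(ct)$. Since $P(h)$ is similar to $P_t$, we conclude
that $z\notin\sigma(P(h))$ and
\[
\|(P(h)-z)^{-1}\|\leq e^{2gt/h}\,\|(P_t-z)^{-1}\|\leq\frac Ch\,e^{C|z|/h}.
\]
This is \eqref{resolvent}. The last assertion of Theorem \ref{main} follows
because $h^{-1}=\OO(1)\exp(h^{-\frac1s})$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

We keep the notation $z_0=0$, $K=p^{-1}(0)$. It remains to find a multiplier.
Its existence goes back to \cite[Lemma 4.1]{DeSjZw}, and we give a direct
construction. Values omitted by $p$ will select the signs of the local
multipliers, so that no cancellation occurs when we add them.

\begin{lemma}
\label{lem:multiplier}
If $0\in\partial\Sigma(p)\setminus\Sigma_\infty(p)$ and $dp\neq0$ on $K$, there is
$q\in C_{\rm c}^\infty(\RR^{2n})$ such that $\Re(qp)\geq0$ everywhere and $q\neq0$
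on $K$.
\end{lemma}

\begin{proof}
Choose $\zeta_j\notin\Sigma(p)$ with $\zeta_j\to0$. Near any point of $K$ there is
a constant $\omega$, $|\omega|=1$, such that $\tau=\Im(\omega p)$ has nonzero
differential. That point thus has a neighborhood $U$ with coordinates
$(\tau,y)\in I\times Y$, where $I$ is an open interval centered at $0$ and $Y$ is
an open ball in $\RR^{2n-1}$. Cover $K$ by finitely many such charts
$(U_k,\omega_k)$.

Consider one chart, and drop the index $k$. Write $\omega p=f(\tau,y)+i\tau$ and
$\tau_j=\Im(\omega\zeta_j)$, so that $\tau_j\in I$ for large $j$. On the connected
slice $\{\tau=\tau_j\}$, the function $\omega(p-\zeta_j)$ is real and has no zero,
so it has a constant sign. Pass to a subsequence along which this sign is
independent of $j$ in every chart. Changing $(\omega,\tau)$ to $(-\omega,-\tau)$
where necessary, we then have in every chart
\begin{equation}
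\label{slice}
\omega(p-\zeta_j)>0\quad\text{on }\{\tau=\tau_j\}.
\end{equation}
Define smooth functions on $U$ by
\[
q^{(j)}(\tau,y)=\omega\Big(1+i\,\frac{f(\tau,y)-f(\tau_j,y)}{\tau-\tau_j}\Big),
\qquad
q^{(\infty)}(\tau,y)=\omega\Big(1+i\,\frac{f(\tau,y)-f(0,y)}{\tau}\Big).
\]
The first quotient equals $\int_0^1f'_\tau(\tau_j+v(\tau-\tau_j),y)\,dv$, and
similarly for the second, so $q^{(j)}\to q^{(\infty)}$ locally uniformly. Since
$\Im(\omega(p-\zeta_j))=\tau-\tau_j$, multiplying out and using \eqref{slice}
gives
\begin{equation}
\label{local multiplier}
\Re\big(q^{(j)}(p-\zeta_j)\big)=f(\tau_j,y)-\Re(\omega\zeta_j)>0
\quad\text{on all of }U.
\end{equation}
In the limit, $\Re(q^{(\infty)}p)\geq0$ on $U$.

Restore the index $k$. Take $0\leq\chi_k\in C_{\rm c}^\infty(U_k)$ with
$\sum_k\chi_k>0$ on $K$, and set $q=\sum_k\chi_kq_k^{(\infty)}$. Then
$\Re(qp)\geq0$ everywhere.

Given $\rho\in K$, choose $k$ with $\chi_k(\rho)>0$. In the $k$th chart
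$\rho=(0,y)$, and we put $\rho_j=(\tau_j,y)$, so that $\rho_j\to\rho$. By
\eqref{slice}, $p(\rho_j)-\zeta_j$ is a positive multiple of $\overline{\omega_k}$.
If $U_l$ is any of our charts containing $\rho$, then \eqref{local multiplier} for
that chart shows that $\Re(\overline{\omega_k}\,q_l^{(j)}(\rho_j))>0$ for large
$j$. Hence $\Re(\overline{\omega_k}\,q_l^{(\infty)}(\rho))\geq0$. For $l=k$ this
real part equals $1$. Therefore
$\Re(\overline{\omega_k}\,q(\rho))\geq\chi_k(\rho)>0$, and $q(\rho)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $q$ of Lemma \ref{lem:multiplier} satisfies \eqref{sign}, and hence
\eqref{on K}. By Theorem \ref{special}, we only have to check
\eqref{nontrapping q}.

Suppose that $\gamma:\RR\to K$ is a trajectory of $H_{\Im(qp)}$, and let
$\theta=\theta(\gamma(0))$. By \eqref{on K},
\[
H_{\Re(e^{-i\theta}p)}=\kappa\,H_{\Im(qp)}\quad\text{on }K,\qquad
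\kappa=\Re\big(ie^{-i\theta}/q\big).
\]
Since $q$ has no zero on the compact set $K$, the function $\kappa\circ\gamma$ is
smooth and bounded. The equation $\varphi'=\kappa(\gamma(\varphi))$,
$\varphi(0)=0$, thus has a solution on all of $\RR$. Then $\gamma\circ\varphi$ is
the complete trajectory of $H_{\Re(e^{-i\theta}p)}$ through $\gamma(0)$, and it
lies in $K$. This contradicts \eqref{nontrapping}.
\end{proof}

\end{document}
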